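\documentclass[twocolumn,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Tef}{T_{\text{ef}}}
\newcommand{\Mm}{\mathbb{M}}

\begin{document}

\title{Ergodicity breaking in energy landscapes: Nonlinear anomalous diffusion under power-law forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A particle in a bath with long memory may thermalize, drift, or run away when it is pushed by a force with a power-law tail. For the linear Generalized Langevin Equation, these outcomes were recently classified by the sign of $\eta=\beta-\alpha+2$, where $\alpha$ is the diffusion exponent and $\beta$ the exponent of the drive. This work determines the phase diagram of the nonlinear equation on single trajectories, for $0<\alpha<2$, in any dimension, and for all potentials that are bounded below and have bounded slope and curvature. For $\eta>0$, almost every trajectory samples the Maxwell distribution at the reservoir temperature, whatever the potential. For $\eta\le0$ and $\beta<-1$, no potential restores equilibrium, and the drift or runaway law does not depend on the potential. In the remaining wedge, $-1\le\beta\le\alpha-2$, both outcomes occur. The proof rests on a pathwise inequality: a trajectory that releases heat $o(\tau^{\min(1,2-\alpha)})$ in a time $\tau$ must thermalize, and this rate is optimal. The same inequality yields Gibbs statistics in anharmonic traps for every $0<\alpha<2$.
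\end{abstract}

\maketitle

{\it Introduction. ---} Anomalous transport in viscoelastic fluids, cells, and disordered solids seldom takes place on flat ground~\cite{Metzler2000,Goychuk2009}. A particle feels barriers, traps, and other particles, and these forces make its equation of motion nonlinear. A basic question is whether the long-time tails of the bath memory and of an applied force are then enough to decide if the motion thermalizes. We consider kernels with Laplace transform $\tilde\Pi(z)\sim c_Tz^{\alpha-1}$ and drives with a tail $t^{-\beta-1}$. We ask the question for time averages along one trajectory, which are the subject of the Ergodic Hypothesis.

The linear Generalized Langevin Equation (GLE) is well understood without a drive~\cite{Morgado2002,Lapas2008}. With a drive, Mor\'as, Carusela, and Lapas~\cite{Moras2026} applied the final value theorem to ensemble moments. They found thermalization, a non-thermal plateau, or runaway according to whether
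\begin{equation}
\eta=\beta-\alpha+2
\end{equation}
is positive, zero, or negative. Their argument relies on superposition. For the nonlinear GLE, the ergodic theorems known to us concern undriven systems with a normalizable Gibbs state~\cite{Jaksic1998,Ottobre2011}. With a power-law kernel, uniqueness of the stationary state in a well was proved for integrable memory~\cite{GlattHoltz2020} and then for decay faster than $t^{-1/2}$~\cite{Herzog2023}. Recent ergodic theorems for Volterra equations need exponentially decaying kernels~\cite{Hamaguchi2026}. Simulations indicate that a periodic potential leaves subdiffusive drift unchanged~\cite{Goychuk2011} but strongly alters ballistic diffusion~\cite{Siegle2010}. Entropy production is known to bound departures from equilibrium in Markovian systems~\cite{Cugliandolo1997,Dechant2018}, and Funo, Vu, and Saito~\cite{Funo2026} extended such bounds to the GLE. Their inequality concerns ensemble currents and contains the factor $\sup_\omega|\tilde\Pi(i\omega)|^2/\mathrm{Re}\,\tilde\Pi(i\omega)$, which is infinite for $\alpha<1$. None of these results says whether the $\eta$ criterion survives a potential.

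Here, we prove that every landscape thermalizes when $\eta>0$, that none does when $\eta\le0$ and $\beta<-1$, and that the answer depends on the landscape everywhere else (Theorem~3). The main step bounds the defect of equipartition on a single trajectory by the heat that this trajectory releases (Theorem~1). It also gives convergence to the Gibbs distribution in driven anharmonic traps, including the range $\alpha\le1/2$ (Theorem~2). The method combines four known tools: the fluctuation theorem for the GLE~\cite{Ohkuma2007,Speck2007}, a forward--backward decomposition like that of Lyons and Zheng for Markov processes~\cite{Lyons1988}, nonlinear shifts of a Gaussian measure~\cite{Ramer1974}, and Stein's characterization of the normal law~\cite{Stein1972}.

{\it Generalized Langevin formalism. ---} Let $x\in\mathbb R^d$ collect the coordinates of one or several particles, let $v=\dot x$ and $Z=(x,v)$, and set $m=k_B=1$. The GLE reads
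\begin{equation}
\dot v=-\Pi*v+\xi+f(t,x),\qquad f=F(t)-\nabla U(x).
\label{eq:GLE}
\end{equation}
The kernel is $\Pi=2\gamma\delta+K$, with $\gamma\ge0$ and $K$ locally integrable and bounded at large times, and $\Pi*v=\gamma v+\int_0^tK(t-s)v(s)\,ds$. The noise is centered, Gaussian, and independent of $Z(0)$. It obeys the Fluctuation-Dissipation Theorem,
\begin{equation}
\begin{gathered}
\mathbb E\,\xi_i(t)\xi_{i'}(s)=T_R\,\delta_{ii'}\,\Pi(|t-s|),\\
\Pi(t)=\int_0^\infty\rho(\omega)\cos(\omega t)\,d\omega .
\end{gathered}
\end{equation}
With $\Pi_1(t)=\gamma+\int_0^tK$ and the continuous process $B(t)=\int_0^t\xi$, Eq.~\eqref{eq:GLE} is solved path by path in the form
\begin{equation}
v=v(0)-\Pi_1*v+B+\int_0^tf\,ds .
\label{eq:int}
\end{equation}

We assume throughout that $0<\alpha<2$ and that, for some $c_T,c,r>0$,
\begin{equation}
\tilde\Pi(z)\sim c_Tz^{\alpha-1},\qquad \rho(\omega)\ge c\,\omega^{\alpha-1}(1+\omega)^{-r}.
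\label{eq:bath}
\end{equation}
The first relation holds as $z\to0$ in the half-plane $\mathrm{Re}\,z>0$, and $\tilde\Pi$ is assumed bounded there outside each neighborhood of the origin. The second excludes spectral gaps, which can prevent equilibration~\cite{Dhar2007}. Examples are $K\propto t^{-\alpha}$ or $(1+t)^{-\alpha}$ for $\alpha<1$, Ohmic and Drude baths for $\alpha=1$, and $\tilde\Pi=[z/(1+z)]^{\alpha-1}$ for $\alpha>1$.

A \emph{power-law drive} is a function $F\in C^1[0,\infty)$ with
\begin{equation}
F=F_0t^{-\beta-1}+G,\qquad |G|+t|\dot G|=O(t^{-\beta-1-\epsilon})
\label{eq:drive}
\end{equation}
as $t\to\infty$, for some $\epsilon>0$ that we may take small. When $\eta\le0$ we require $F_0\ne0$ and put $k=F_0\Gamma(-\beta)$. When $\eta>0$ we allow $F_0=0$, which covers rapidly decaying drives and $F=0$.

Potentials are $C^2$ and nonnegative. A \emph{landscape} has bounded first and second derivatives. It may be periodic, disordered, or unbounded above, and it may contain interactions. A \emph{trap} satisfies
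\begin{equation}
|\nabla U|+|\nabla^2U|\le C(1+U),\quad \liminf_{|x|\to\infty}\frac{x\cdot\nabla U}{|x|}>0,
\label{eq:trap}
\end{equation}
as the quartic double well does.

Write $\langle g\rangle_\tau=\tau^{-1}\int_0^\tau g\,dt$ and $\|g\|_\tau^2=\langle|g|^2\rangle_\tau$. The kinetic temperature of a trajectory is $\Tef(\tau)=\|v\|_\tau^2/d$. The trajectory \emph{thermalizes} if $\Tef(\tau)\to T_R$ and its velocity histogram $\langle\delta_{v(t)}\rangle_\tau$ converges weakly to the Maxwell distribution at $T_R$. ``Almost surely'' (a.s.) means for Lebesgue-almost every $Z(0)$ and almost every noise, so any initial ensemble with a density is covered. In the derivations we rescale lengths so that $T_R=1$. Constants $C$ never depend on $\tau$ or on the block length $\Delta$ introduced below. In almost-sure bounds they may depend on the trajectory.

{\it Anomalous diffusion without a potential. ---} We first collect the linear estimates. The relaxation function has transform $\tilde R=1/(z+\tilde\Pi)$, and
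\begin{equation}
|\tilde R(z)|\le C\min\big(|z|^{1-\alpha},|z|^{-1}\big),\qquad \mathrm{Re}\,z>0.
\label{eq:Rz}
\end{equation}
For small and large $|z|$ this follows from the hypotheses on $\tilde\Pi$. In between, $\mathrm{Re}\,\tilde\Pi$ is bounded away from zero, because it is the Poisson integral of $\pi\rho(|\omega|)/2$. Plancherel's theorem gives, for any function $y$,
\begin{equation}
\tau\|y\|_\tau^2\le\frac{e^2}{2\pi}\int|\tilde y(\tau^{-1}+i\omega)|^2\,d\omega .
\label{eq:planch}
\end{equation}
Cutting $g$ off at time $\tau\ge1$ and writing $a_+=\max(a,0)$, we obtain
\begin{equation}
\begin{aligned}
\|R*g\|_\tau&\le C\tau^{(\alpha-1)_+}\|g\|_\tau,\\
\|\partial_t(R*g)\|_\tau&\le C\|g\|_\tau .
\end{aligned}
\label{eq:op}
\end{equation}

Every solution of Eq.~\eqref{eq:GLE} satisfies $v=v^0+R*f$, where $v^0$ is the solution with $f=0$. If $v(0)$ is Maxwellian, each component of $v^0$ is a stationary Gaussian process with covariance $R(|t-s|)$~\cite{Kubo1966}. Hence $|R|\le1$, and $R=1-\Pi_1*R$ gives $1-R(t)\le Ct$ on $[0,1]$. By Kolmogorov's criterion, the H\"older norm $H_l=\|v^0\|_{C^{1/3}[l,l+1]}$ has a finite second moment. Birkhoff's theorem then yields
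\begin{equation}
\frac1\tau\sum_{l<\tau}H_l^2=O(1)\quad\text{a.s.}
\label{eq:holder}
\end{equation}

The drive alone produces the velocity $u=R*F$. We will show that
\begin{align}
\|u\|_\tau&=O(\tau^{-\eta'})&&(\eta>0,\ \alpha\le1),\label{eq:u1}\\
\|u-u_0t^{-\eta}\|_\tau&=o(\tau^{-\eta})&&(\eta\le0),\label{eq:u2}
\end{align}
with $\eta'=\min(\eta,1/4)$ and $u_0=k/[c_T\Gamma(1-\eta)]$.

Let $g$ be continuous on $[0,\infty)$ and $C^1$ for $t>0$, with $|g|+t|\dot g|=O(t^\zeta)$ and $\zeta>\frac12-\min(\alpha,1)$. Then
\begin{equation}
\|R*g\|_\tau=O(\tau^{\zeta+\alpha-1}).
\label{eq:aux}
\end{equation}
For $\alpha\ge1$ this follows from Eq.~\eqref{eq:op}. For $\alpha<1$, use a smooth dyadic partition of unity to write $g=\sum_{l\ge0}g_l$, with $g_l$ supported in $[2^{l-1},2^{l+1}]$ for $l\ge1$. Then $R*g_0\in L^2$, and Eq.~\eqref{eq:Rz} with H\"older's inequality gives
\[
\|R*g_l\|_{L^2}\le C\|g_l\|_{L^2}^{\alpha}\|\dot g_l\|_{L^2}^{1-\alpha}\le C\,2^{l(\zeta+\alpha-1/2)}.
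\]
Summing over $2^{l-1}\le\tau$ proves Eq.~\eqref{eq:aux}. The choice $g=F$, $\zeta=1-\alpha-\eta'$ gives Eq.~\eqref{eq:u1}.

Now let $\eta\le0$, so that $\beta<0$. If $\beta<-1$, Eq.~\eqref{eq:aux} gives $\|R*G\|_\tau=O(\tau^{-\eta-\epsilon})$, and we may drop $G$. If $\beta\ge-1$, split the Laplace integral of $G$ at $t=1/|z|$ and integrate the tail by parts. This gives $\tilde G=O(|z|^{\beta+\epsilon})$ for $|z|\le1$, while $\dot F\in L^1$ gives $|\tilde F|\le C/|z|$. In both cases $\tilde u-(k/c_T)z^{\eta-1}$ is $o(|z|^{\eta-1})$ at the origin and $O(1/|z|)$ away from it. Equation~\eqref{eq:planch} then proves Eq.~\eqref{eq:u2}.

{\it Time reversal and dissipated heat. ---} In this section and the next two, $f(t,x)$ is any force, conservative or not, such that $f$ and $\nabla_xf$ are continuous and
\begin{equation}
|f|+|\nabla_xf|\le L,\qquad L\ge1.
\label{eq:L}
\end{equation}
The heat released to the bath is
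\begin{equation}
Q_\tau=\int_0^\tau f\cdot v\,dt-\tfrac12|v(\tau)|^2+\tfrac12|v(0)|^2 .
\end{equation}
Let $\Mm$ be the measure on paths obtained by giving $Z(0)$ the Lebesgue measure, and let $\hat\Mm$ be its analog for the force $f(\tau-t,x)$. The fluctuation theorem~\cite{Ohkuma2007,Speck2007} states that, for every functional $\Phi\ge0$ on $C^1[0,\tau]$,
\begin{equation}
\Mm\big[e^{-Q_\tau}\,\Phi\big(x(\tau-\cdot)\big)\big]=\hat\Mm\big[\Phi(x)\big].
\label{eq:FT}
\end{equation}

We recall the Hamiltonian proof~\cite{Zwanzig1973,Jarzynski2000} to check that it covers our kernels. For a finite sum $\Pi=\sum_lc_l^2\cos\omega_lt$, Eq.~\eqref{eq:GLE} is equivalent to
\[
\dot v=f+\sum_lc_lq_l,\quad \dot q_l=\omega_lp_l-c_lv,\quad \dot p_l=-\omega_lq_l,
\]
with standard Gaussian initial $(q,p)$. This flow preserves volume, is reversed by $(v,p)\to(-v,-p)$, and increases $(|q|^2+|p|^2)/2$ by exactly $Q_\tau$. Changing variables from the initial to the final point gives Eq.~\eqref{eq:FT}.

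In general $\Pi_1(t)=\int_0^\infty\rho\,\omega^{-1}\sin(\omega t)\,d\omega$, and $\rho$ is bounded at high frequency. Truncating and discretizing $\rho$ therefore gives finite baths whose $\Pi_1$ converge in $L^2[0,\tau]$. Since $\mathbb E|B(t)-B(s)|^2=2d\int_0^{|t-s|}\Pi_1$, the Gaussian processes $B$ are tight and converge in law. The solution of Eq.~\eqref{eq:int} is continuous in $(\Pi_1,B)$. Thus Eq.~\eqref{eq:FT} passes to the limit for bounded continuous $\Phi$ of bounded support, and these functionals determine the measures.

Let $\Pi^\dagger$ be the adjoint of $\Pi*$ on $L^2[0,\tau]$, so that $\mathcal C\psi=\Pi*\psi+\Pi^\dagger\psi$ is the covariance operator of the noise. Define forward and backward noises by
\begin{equation}
\xi^+=\dot v+\Pi*v-f=\xi,\qquad \xi^-=\dot v-\Pi^\dagger v-f .
\label{eq:xi}
\end{equation}
Equation~\eqref{eq:FT} says that under $e^{-Q_\tau}\Mm$ the point $Z(\tau)$ has Lebesgue measure and $\xi^-$ is an independent copy of the noise. The path is recovered from these data by solving backward in time.

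The Cameron--Martin norm of a function $h$ on $[0,\tau]$ is the supremum of $\int h\psi/(\int\psi\,\mathcal C\psi)^{1/2}$ over $\psi\in C_c^\infty(0,\tau)$. By the Cauchy--Schwarz inequality, for any extension of $h$ to $\mathbb R$,
\begin{equation}
\|h\|_{\mathcal H}^2\le\frac1{2\pi^2}\int_{\mathbb R}\frac{|\hat h(\omega)|^2}{\rho(|\omega|)}\,d\omega .
\label{eq:CM}
\end{equation}
If this norm is finite, choose $\psi_l$ with $\mathcal C\psi_l\to h$ rapidly in $\mathcal H$, and hence in $L^2$. The Wiener integrals $N^\pm(h)=\lim_l\int\psi_l\,\xi^\pm$ both exist a.s., because $\Mm$ and $e^{-Q_\tau}\Mm$ have the same null sets. From $\xi^+-\xi^-=\mathcal Cv$ we get
\begin{equation}
N^+(h)-N^-(h)=\int_0^\tau h\,v\,dt .
\label{eq:FB}
\end{equation}

{\it Generalized equipartition relation. ---} In equilibrium, $\phi\cdot v-\nabla_v\cdot\phi$ and $\phi\cdot\nabla U-\nabla_x\cdot\phi$ have zero mean for any test field $\phi$. We now bound the time averages of these expressions out of equilibrium.

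Let $\tau$ and $1/\Delta$ be integers, and cut $[0,\tau]$ into $n=\tau/\Delta$ blocks $I_j=[j\Delta,(j+1)\Delta]$. Fix $b\in C_c^\infty(0,1)$ with $b\ge0$ and $\int b=1$, and put $b_j(t)=\Delta^{-1}b(t/\Delta-j)$. Define $Z_j=(x_j,v_j)=\int b_jZ\,dt$, and write $[\,\cdot\,]_n=n^{-1}\sum_j$ for the average over blocks. Let $\phi:\mathbb R^{2d}\to\mathbb R^d$ be smooth with bounded derivatives, and put $\phi_j=\phi(Z_j)$. We treat two cases together. In the velocity case (V),
\[
\begin{gathered}
h_j^\pm=\pm b_j,\qquad Y_j=v_j,\\
\nabla=\nabla_v,\qquad \kappa=\min(1,2-\alpha).
\end{gathered}
\]
In the position case (X), $\phi$ depends on $x$ only, and
\[
\begin{gathered}
h_j^+=\dot b_j+\Pi*b_j,\qquad h_j^-=-\dot b_j+\Pi^\dagger b_j,\\
Y_j=-\int b_jf\,dt,\qquad\nabla=\nabla_x,\qquad\kappa=\min(1,\alpha).
\end{gathered}
\]
In both cases $h_j^+$ vanishes before $I_j$ and $h_j^-$ vanishes after $I_j$. These shifts have three further properties.

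First, they represent $Y_j$:
\begin{equation}
Y_j=N^+(h_j^+)+N^-(h_j^-).
\label{eq:Y}
\end{equation}
By Eq.~\eqref{eq:FB}, the right side equals $N^+(h_j^++h_j^-)-\int h_j^-v$. In case (V) this is $v_j$. In case (X), $h_j^++h_j^-=\mathcal Cb_j$, so it is $\int b_j(\xi-\dot v-\Pi*v)=-\int b_jf$.

Second, there is an $M\ge1$, depending only on $r$, such that for all $a_j\in\mathbb R^d$
\begin{equation}
\Big\|\sum_ja_jh_j^\pm\Big\|_{\mathcal H}^2\le C\Delta^{-M}\tau^{1-\kappa}\sum_j|a_j|^2 .
\label{eq:cost}
\end{equation}
To see this, put $g=\sum_ja_jb_j$. The integrand in Eq.~\eqref{eq:CM} is $|\hat g|^2/\rho$ in case (V) and $|i\omega+\tilde\Pi(i\omega)|^2|\hat g|^2/\rho$ in case (X). For $|\omega|\ge1$ it is at most $C|\omega|^{r+3}|\hat g|^2$, which is controlled by a Sobolev norm of $g$ and gives the power of $\Delta$. For $|\omega|\le1$ it is at most $C|\omega|^{\kappa-1}|\hat g|^2$. Using $|\hat g|^2\le\tau\int|g|^2$ for $|\omega|<1/\tau$ and Plancherel's theorem elsewhere, this part is at most $C\tau^{1-\kappa}\int|g|^2$.

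Third, the response within a block is nearly independent of $f$. Add $a\,h_j^+$ to the noise, with $a\in\mathbb R^d$. The matrix $J=\partial x/\partial a$ vanishes before $I_j$ and solves
\[
\ddot J+\Pi*\dot J=(\nabla_xf)J+h_j^+\mathbf 1 .
\]
Let $S_j(t)=\int_0^tb_j$, and suppose that $L\Delta$ is small. Integrating over $I_j$, where $\Pi_1$ enters only at lags below $\Delta$, gives $\dot J=S_j\mathbf 1+O(\Delta)$ and $J=O(\Delta)$ in case (V). In case (X), $S_j\mathbf 1$ solves the equation exactly when $\nabla_xf=0$, so $J=S_j\mathbf 1+O(L\Delta^2)$. Since $\int b_jS_j=1/2$,
\begin{equation}
D_j\equiv\frac{\partial\phi_j}{\partial a}=\tfrac12\nabla\phi(Z_j)+O(\Delta),
\label{eq:D}
\end{equation}
uniformly over all paths. The same formula holds when $a\,h_j^-$ is added to $\xi^-$ at fixed $Z(\tau)$, with $1-S_j$ in place of $S_j$.

Now fix $Z(0)$ and decompose $\xi=\xi^\perp+\sum_ja_jh_j^+$ by orthogonal projection in $\mathcal H$. The $h_j^+$ are linearly independent, because their supports begin in different blocks. The vector $a\in\mathbb R^{nd}$ is independent of $\xi^\perp$, with density proportional to $\exp(-\frac12\|\sum_ja_jh_j^+\|_{\mathcal H}^2)$. At fixed $\xi^\perp$, consider the map $a_j\mapsto a_j-\theta\phi_j$. By causality, $\phi_j$ depends only on $a_0,\dots,a_j$. The map is therefore block triangular with diagonal blocks $\mathbf 1-\theta D_j$, and it is a diffeomorphism when $|\theta|\sup\|D_j\|\le1/2$. The off-diagonal blocks, which may be exponentially large for chaotic motion, do not enter its determinant. Changing variables gives the exact identity
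\begin{multline}
\mathbb E\exp\Big\{\theta\sum_j\phi_j\cdot N^+(h_j^+)-\frac{\theta^2}2\Big\|\sum_j\phi_jh_j^+\Big\|_{\mathcal H}^2\\
+\sum_j\ln\det(\mathbf 1-\theta D_j)\Big\}=1 .
\label{eq:ramer}
\end{multline}
The same identity holds for $N^-$ and $h_j^-$ under $e^{-Q_\tau}\Mm$, at fixed $Z(\tau)$.

Take $\theta=\pm\Delta^{M+1}\tau^{\kappa-1}$. By Eqs.~\eqref{eq:cost} and~\eqref{eq:D}, the forward and backward exponents are at least
\begin{multline*}
\mathcal E^\pm=\theta\sum_j\big\{\phi_j\cdot N^\pm(h_j^\pm)-\tfrac12\nabla\cdot\phi(Z_j)\big\}\\
-C|\theta|\Delta\sum_j(1+|\phi_j|^2),
\end{multline*}
with a deterministic $C$. For the integrable weight $w(Z)=(1+|Z|)^{-2d-1}$, both $\Mm[w(Z(0))e^{\mathcal E^+}]$ and $\Mm[w(Z(\tau))e^{\mathcal E^--Q_\tau}]$ are thus at most $\int w$.

We let $1/\Delta$ range over the integers with
\begin{equation}
CL\le1/\Delta\le\tau .
\label{eq:range}
\end{equation}
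There are at most $2\tau$ pairs $(\Delta,\theta)$. Markov's inequality at level $\tau^3$ and the Borel--Cantelli lemma show that a.s., for all large $\tau$ and all such pairs,
\[
\mathcal E^++\mathcal E^-\le Q_\tau+6\ln\tau-\ln w(Z(0))-\ln w(Z(\tau)).
\]
The last term is $O(\ln\tau)$, by Eq.~\eqref{eq:holder} and $|v-v^0|\le L\tau$. Insert Eq.~\eqref{eq:Y} and divide by $|\theta|n=\Delta^M\tau^\kappa$. Almost surely, for all large integers $\tau$ and all $\Delta$ in the range~\eqref{eq:range},
\begin{multline}
\big|[\phi_j\cdot Y_j-\nabla\cdot\phi(Z_j)]_n\big|\le C\Delta\,[1+|\phi_j|^2]_n\\
+C\Delta^{-M}\,\frac{(Q_\tau)_++\ln\tau}{\tau^\kappa}.
\label{eq:key}
\end{multline}
The estimates were made separately for each $\tau$. They remain valid if $f$ and $L$ depend deterministically on $\tau$.

{\it Evolution of the temperature from the dissipated heat. ---} To pass from blocks to time averages, let $v^\Delta$ be the step function equal to $v_j$ on $I_j$. Apply Eq.~\eqref{eq:holder} to $v^0$ and the second bound in Eq.~\eqref{eq:op} to $R*f$. This gives
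\begin{equation}
\|v-v^\Delta\|_\tau\le C(\Delta^{1/3}+L\Delta).
\label{eq:mod}
\end{equation}
Define
\begin{equation}
\varepsilon_\tau=\frac{(Q_\tau)_++\ln\tau}{\tau^{\min(1,2-\alpha)}} .
\end{equation}
For $\phi=v$, and for $\phi\in C_c^\infty(\mathbb R^{2d})$, Eqs.~\eqref{eq:key} and~\eqref{eq:mod}, together with $|x-x_j|\le\int_{I_j}|v|$ on $I_j$, yield
\begin{multline}
|\langle\phi\cdot v-\nabla_v\cdot\phi\rangle_\tau|\le C(\Delta^{1/3}+L\Delta)(1+\|v\|_\tau^2)\\
+C\Delta^{-M}\varepsilon_\tau .
\label{eq:stein}
\end{multline}

Keep $L$ fixed. For $\phi=v$ the left side is $|\,\|v\|_\tau^2-d\,|$, and the term $\|v\|_\tau^2$ on the right can be absorbed once $1/\Delta$ is at least some integer $m_0$. Choose $1/\Delta=\max(m_0,\lceil\varepsilon_\tau^{-3\sigma}\rceil)$ with $\sigma=1/(3M+1)$. This lies in the range~\eqref{eq:range} because $\varepsilon_\tau\ge1/\tau$, and it bounds the left side by $C(\varepsilon_\tau^\sigma+\varepsilon_\tau)$.

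If $\varepsilon_\tau\to0$, the velocity histograms are therefore tight. Apply Eq.~\eqref{eq:stein} to a countable dense family of compactly supported fields $\phi(v)$. Every limit point $\nu$ satisfies $\int(\phi\cdot v-\nabla\cdot\phi)\,d\nu=0$, that is, $\nabla(e^{|v|^2/2}\nu)=0$ as a distribution. Hence $\nu$ is Maxwellian, and we have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let the bath satisfy Eq.~\eqref{eq:bath} and the force satisfy Eq.~\eqref{eq:L}. There is a $\sigma>0$, depending only on the bath, such that almost surely, for all large integers $\tau$,}
\begin{equation}
|\Tef(\tau)-T_R|\le C(\varepsilon_\tau^\sigma+\varepsilon_\tau).
\label{eq:Tbound}
\end{equation}
\emph{Almost every trajectory with $(Q_\tau)_+=o(\tau^{\min(1,2-\alpha)})$ thermalizes.}
\medskip

In particular the free velocity $v^0$ thermalizes, since $Q_\tau\le|v(0)|^2/2$ when $f=0$. It follows that $\langle v^0\rangle_\tau\to0$.

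{\it Anomalous diffusion in a trap. ---} Let $U$ be a trap, and let $F\in C^1$ satisfy $F\to0$ and $\dot F\in L^1$. The force may now be unbounded, so we first show that the trajectory stays where it is of order $\ln\tau$.

Solutions are global. Indeed, with $V=v-B$, the derivative of $U+|V|^2/2$ is $\nabla U\cdot B+V\cdot(F-\Pi*v)$, and Gronwall's lemma applies. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. By Eq.~\eqref{eq:trap}, for $\ell\ge1$ the force
\[
f_\ell=F-\chi(U/\ell)\nabla U
\]
satisfies Eq.~\eqref{eq:L} with $L=C\ell$.

Put $\Sigma_t=Q_t-\ln w(Z(t))$. Equation~\eqref{eq:FT} for $f_\ell$, and Fatou's lemma as $\ell\to\infty$, give $\Mm[e^{-\Sigma_t}]\le\int w$ for every $t$. Consequently,
\begin{equation}
\int_0^\infty e^{-\Sigma_t}\big\{|\dot F|+(1+t)^{-2}\big\}\,dt<\infty\quad\text{a.s.}
\label{eq:second}
\end{equation}
Let $E=U+|v|^2/2$ and $\mathcal A(t)=\int_0^t|\dot F||x|\,ds$. A trap has $|x|\le C(1+U)$. Integrating $\int F\cdot v$ by parts and using $F\to0$, we find for large $t$
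\begin{equation}
\Sigma_t\le C-\tfrac12E(t)+\mathcal A(t).
\label{eq:Sigma}
\end{equation}
Since $-\Sigma_t\le e^{-\Sigma_t}$, this implies $\dot{\mathcal A}\le C|\dot F|(1+\mathcal A+e^{-\Sigma_t})$. By Eq.~\eqref{eq:second} and Gronwall's lemma, $\mathcal A$ is bounded. Hence $Q_t\le C$ and $\int_0^\infty e^{E/2}(1+t)^{-2}dt<\infty$. Moreover, Eq.~\eqref{eq:trap} gives $|\partial_te^{U/4}|\le Ce^{E/2}$. Thus $e^{U/4}\le C\tau^2$, and $U\le9\ln\tau$ on $[0,\tau]$ for large $\tau$.

On $[0,\tau]$ the trajectory therefore solves the GLE with force $f_\ell$, $\ell=9\ln\tau$, and Eq.~\eqref{eq:key} applies with $L=O(\ln\tau)$. Let $1/\Delta$ grow as a small power of $\tau$, so that $\Delta^{-M}\tau^{-\kappa}\ln\tau\to0$ in both cases (V) and (X). Equation~\eqref{eq:stein} gives $\Tef\to1$ and $\langle\phi\cdot v-\nabla_v\cdot\phi\rangle_\tau\to0$ for $\phi\in C_c^\infty(\mathbb R^{2d})$. In case (X), for bounded $\phi(x)$, passing from blocks to time averages costs $O(L\Delta\|v\|_\tau)$, and $F$ contributes $o(1)$. Therefore
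\begin{equation}
\langle g_\phi\rangle_\tau\to0,\qquad g_\phi=\phi\cdot\nabla U-\nabla\cdot\phi .
\label{eq:steinx}
\end{equation}

Let $\nu$ be a vague limit point of the histograms of $Z$. The velocity relations show that $\nu$ is the product of a measure $\nu_x$ and the Maxwellian. Since velocities are tight, $\nu_x$ is a vague limit of the position histograms, and Eq.~\eqref{eq:steinx} gives $\nabla(e^U\nu_x)=0$. So $\nu=\lambda\mu$, where $\mu$ is the Gibbs distribution and $0\le\lambda\le1$. To exclude escape to infinity, take $\phi=x/\sqrt{1+|x|^2}$. Then $\int g_\phi\,d\mu=0$, and $g_\phi\ge c'>0$ outside a ball by Eq.~\eqref{eq:trap}. Fatou's lemma for $g_\phi-c'$ gives $-c'\ge-\lambda c'$, so $\lambda=1$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let the bath satisfy Eq.~\eqref{eq:bath}, let $U$ be a trap, and let $F\in C^1$ satisfy $F\to0$ and $\dot F\in L^1$. Almost surely, $\Tef(\tau)\to T_R$ and the histogram of $(x,v)$ converges weakly to the Gibbs distribution, proportional to $e^{-(U+|v|^2/2)/T_R}$.}
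\medskip

The case $F=0$ overlaps with Refs.~\cite{Jaksic1998,Ottobre2011,GlattHoltz2020,Herzog2023}. Unlike Ref.~\cite{Herzog2023}, Theorem~2 needs neither $\alpha>1/2$ nor a white-noise component. It concerns a bath prepared in equilibrium, and does not assert uniqueness among stationary solutions with arbitrary pasts.

{\it Anomalous diffusion in a landscape. ---} Now let $U$ be a landscape and $F$ a power-law drive. We go through the regions of the $(\alpha,\beta)$ plane.

Suppose that $\eta>0$ and $\alpha\le1$. The drive may grow without bound, so we remove it by passing to the moving frame $y=x-\int_0^tu$. This variable solves the GLE with the force $f(t,y)=-\nabla U(y+\int_0^tu)$, which satisfies Eq.~\eqref{eq:L}. Since $\dot y=v-u$ and $U\ge0$, the heat in this frame obeys
\[
Q_\tau\le C+\int_0^\tau\nabla U(x)\cdot u\,dt\le C+C\tau\|u\|_\tau .
\]
By Eq.~\eqref{eq:u1}, $\varepsilon_\tau=O(\tau^{-\eta'})$. Theorem~1 shows that $\dot y$ thermalizes, with an algebraic rate for its temperature. The same holds for $v=\dot y+u$, again by Eq.~\eqref{eq:u1}.

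Suppose that $\eta>0$ and $\alpha>1$. The drive is bounded, and we stay in the laboratory frame. Here $Q_\tau\le C+W(\tau)$, with $W(\tau)=\int_0^\tau|F||v|\,dt$. Put $e_l=2^{-l(2-\alpha)}W(2^l)$. Equation~\eqref{eq:Tbound} gives $\|v\|_{2^l}\le C(1+e_l)$. Since $|F|\le Ct^{1-\alpha-\eta}$, the Cauchy--Schwarz inequality on $[2^{l-1},2^l]$ yields
\[
e_l\le2^{\alpha-2}e_{l-1}+C\,2^{-l\eta}(1+e_l).
\]
Because $2^{\alpha-2}<1$ and $\eta>0$, $e_l$ decays geometrically. As $W$ is increasing, $\varepsilon_\tau$ decays algebraically, and Theorem~1 applies.

Suppose that $\eta\le0$ and $\beta<-1$. We use
\begin{equation}
v=v^0+u-R*\nabla U(x).
\label{eq:split}
\end{equation}
By Eq.~\eqref{eq:op}, the last term has norm $O(\tau^{(\alpha-1)_+})$. If $\eta<0$, then $-\eta>(\alpha-1)_+$, and Eq.~\eqref{eq:u2} gives
\begin{equation}
\|v-u_0t^{-\eta}\|_\tau=o(\tau^{-\eta}).
\label{eq:run}
\end{equation}
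If $\eta=0$, then $\alpha<1$ and $\|v\|_\tau$ is bounded. Moreover,
\[
|\langle R*\nabla U\rangle_\tau|\le\sup|\nabla U|\;\|R*1\|_\tau\to0,
\]
by Eq.~\eqref{eq:u1} for a constant drive. Hence $\langle v\rangle_\tau\to u_0=k/c_T\ne0$, which rules out thermalization.

The remaining region is the wedge $-1\le\beta\le\alpha-2$. For $U=0$, Eqs.~\eqref{eq:u2} and~\eqref{eq:split} give Eq.~\eqref{eq:run} when $\eta<0$, and $\|v\|_\tau^2\to d+|u_0|^2$ when $\eta=0$. On the other hand, $U=A\sqrt{1+|x|^2}$ is both a landscape and a trap. If $\beta>-1$, Theorem~2 applies for every $A>0$. If $\beta=-1$ and $A>|F_0|$, it applies to the trap $U-F_0\cdot x$ and the drive $F-F_0$. This completes the phase diagram.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let the bath satisfy Eq.~\eqref{eq:bath} and the drive satisfy Eq.~\eqref{eq:drive}. The following statements hold almost surely, in any dimension.}

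\emph{(i) If $\eta>0$, the motion thermalizes in every landscape, and $\Tef(\tau)=T_R+O(\tau^{-\sigma'})$ with $\sigma'>0$ independent of $U$.}

\emph{(ii) If $\eta\le0$ and $\beta<-1$, it thermalizes in no landscape. For $\eta=0$, $\Tef$ stays bounded and $x(\tau)/\tau\to k/c_T$. For $\eta<0$,}
\begin{equation}
\Tef(\tau)\sim\frac{|k|^2\,\tau^{-2\eta}}{d\,c_T^2\,(1-2\eta)\,\Gamma(1-\eta)^2}.
\label{eq:Trun}
\end{equation}

\emph{(iii) If $-1\le\beta\le\alpha-2$, the outcome depends on the landscape. For $U=0$, $\Tef\to T_R+|k|^2/(d\,c_T^2)$ when $\eta=0$, and Eq.~\eqref{eq:Trun} holds when $\eta<0$. For $U=A\sqrt{1+|x|^2}$ the motion thermalizes, for every $A>0$ if $\beta>-1$ and for $A>|F_0|$ if $\beta=-1$.}
\medskip

For $U=0$, this is a single-trajectory version of the classification in Ref.~\cite{Moras2026}, with the same plateau. For $\alpha<1$ the wedge is empty, so $\eta$ alone fixes the phase in every landscape.

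Reference~\cite{Moras2026} also noted that the drive changes the mean velocity but not the fluctuations around it. This survives in the runaway phase: \emph{if $d=1$, $\alpha\le1$, $\eta<0$, and the landscape is bounded, then $v-u$ thermalizes a.s.} To prove it, fix $\Delta$, and put $P_j=\Delta^{-1}\int_{I_j}U'(x)\,dt$ and $u^{(j)}=u_0(j\Delta)^{-\eta}$. Then
\[
u^{(j)}P_j=\frac1\Delta\int_{I_j}\Big\{\frac{dU}{dt}+U'(x)\,(u^{(j)}-v)\Big\}\,dt ,
\]
so Eq.~\eqref{eq:run} gives $[\,|u^{(j)}P_j|\,]_n=o(\tau^{-\eta})$. The $P_j$ are bounded, and $|u^{(j)}|$ is of order $\tau^{-\eta}$ outside an arbitrarily small fraction of the blocks. Hence $[P_j^2]_n\to0$. In the moving frame, $Q_\tau\le C+|\int_0^\tau U'(x)\,\dot y\,dt|$ and $\|\dot y\|_\tau=O(1)$. Replacing $\dot y$ by $\dot y^\Delta$ and using Eq.~\eqref{eq:mod} gives $\limsup Q_\tau/\tau\le C\Delta^{1/3}$. Since $\Delta$ is arbitrary, Theorem~1 applies.

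{\it Markovian limit and optimality. ---} For $\Pi=2\gamma\delta$, It\^o's formula gives the familiar identity $\mathbb EQ_\tau=\gamma d\,\tau\,(\mathbb E\Tef-T_R)$. Sublinear mean heat is then equivalent to equipartition on average, in agreement with Theorem~1 at $\alpha=1$.

For no $\alpha$ can the condition $o(\tau^{\min(1,2-\alpha)})$ be relaxed to $O(\tau^{\min(1,2-\alpha)})$. For $\alpha\ge1$, take $U=0$ and $\eta=0$. Then $\|v\|_\tau$ is bounded, and summing over dyadic intervals gives $Q_\tau\le C\tau^{2-\alpha}$. Yet the motion does not thermalize, by Theorem~3(iii).

For $\alpha<1$, take $U=0$ and $F=F_0\sin t$, for which Eq.~\eqref{eq:op} gives $Q_\tau\le C\tau$. If $v^0+u$ thermalized a.s., so would $-v^0+u$ by symmetry, and the parallelogram law would force $\|u\|_\tau\to0$. This is impossible, because $|\tilde u(i+s)|$ is of order $1/s$ as $s\downarrow0$. This drive has $\tilde F(z)\to F_0$ as $z\to0$, so formally $\beta=0$ and $\eta>0$. Some regularity in time, such as Eq.~\eqref{eq:drive}, is therefore needed even in the linear problem.

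{\it Conclusions. ---} For $0<\alpha<2$, the condition $\eta>0$ is necessary and sufficient for a power-law drive to permit thermalization in every landscape. It guarantees Maxwell statistics on single trajectories, without linearity, confinement, or periodicity. When $\eta\le0$, a growing drive imposes a drift or a runaway law that no landscape can change. A bounded drive, which can break ergodicity only for $\alpha\ge1$, is defeated by a suitable trap. All the thermalization statements follow from Eq.~\eqref{eq:key}, which controls equipartition by the heat and also applies to nonconservative forces.

Several questions remain open. Our limits are time averages, and we do not prove convergence of ensemble averages at fixed late times in a landscape. We do not determine the kinetic temperature at $\eta=0$ in a general landscape, or the fate of periodic potentials inside the wedge. Ballistic baths, and spectra that decay faster than any power at high frequency, lie outside our hypotheses.

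\end{document}
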